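\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Kf}{K(S,{\rm flat})}

\begin{document}
\title[Riemann-Roch for flat bundles on a product]{A short proof of the
Riemann-Roch formula for flat bundles on a product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be a smooth variety over an algebraically closed field $k$ of
characteristic $0$ (for positive characteristic, see \ref{charp}), and
let $\Kf$ be the Grothendieck group of flat bundles on $S$. Esnault
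attaches to a flat bundle algebraic differential characters
$c_n \in \HH^n(S,\Omega^\infty\sK_n)$, lifting its Chern classes in
$CH^n(S)$ (\cite{Eadc}; \cite{Es}, section 2.2). By the Whitney formula
they are defined on $\Kf$, and the Newton classes $N_1=c_1$,
$N_2=c_1^2-2c_2,\ldots$ are additive.

Let $Y$ be a smooth projective variety of dimension $d$, let
$f:X=Y\times S\to S$ be the projection, and let $(E,\nabla)$ be a flat
bundle on $X$. This gives two kinds of flat bundles on $S$: the
restrictions $E_y$ to $\{y\}\times S$, for $y\in Y(k)$, and the sheaves
$$
\sH^j=R^jf_*(\Omega^\bullet_{X/S}\otimes E,\nabla)
$$
with their Gau{\ss}-Manin connections. The purpose of this note is to
give a short proof of the Riemann-Roch formula of \cite{E}, which
compares them.

\begin{thm}\label{thm}
Let $\Sigma=\sum_i m_iy_i$ be any zero cycle representing
$c_d(\Omega^1_Y)\in CH_0(Y)$. Then
\begin{equation}\label{K}
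\sum_j(-1)^j[\sH^j]=(-1)^d\sum_i m_i[E_{y_i}]\quad\text{in }\Kf.
\end{equation}
Hence for all $n\geq 1$ one has, in $\HH^n(S,\Omega^\infty\sK_n)$,
\begin{align}
c_n\Big(\sum_j(-1)^j[\sH^j]\Big)
 &=c_n\Big((-1)^d\sum_i m_i[E_{y_i}]\Big),\label{c}\\
N_n\Big(\sum_j(-1)^j[\sH^j]\Big)
 &=(-1)^d\sum_i m_i\,N_n(E_{y_i}).\label{N}
\end{align}
In particular, the right hand sides do not depend on $\Sigma$.
\end{thm}

One point of the formulation needs a comment. The argument of \cite{E}
takes place in $\Kf$, but its conclusion is printed in the shape
\eqref{N}, with $c_n$ in place of $N_n$. That version follows from
\eqref{K} wherever $c_n$ is additive, for instance for $n=1$, or modulo
products of classes of positive degree. In general it has to be read as
\eqref{c}, the sum being formed in $\Kf$. Read term by term, it is false
for $n=2$ (see \ref{example}).

The proof in \cite{E} resolves the de Rham complex by logarithmic
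complexes on the strata of a union of hyperplane sections, and replaces
each of them by the Higgs complex of a generic logarithmic one form.
Independence of $\Sigma$ is proved separately, by means of logarithmic
connections and differential characters on $\PP^1\times S$. Bloch and
Esnault \cite{BE} treat morphisms which need not be projections, by
reduction to $\PP^1$, but with values in the coarser Chern-Simons groups.
One could also reach \eqref{K} by combining the K\"unneth theorem for the
Tannaka group of flat bundles \cite{Z} with the Hirzebruch-Riemann-Roch
theorem.

We use none of this. Differentiation along $S$ is $\sO_Y$-linear, so it
survives when $E$ is tensored with an \emph{arbitrary} coherent sheaf on
$Y$. Thus $E$ defines a homomorphism $K_0(Y)\to\Kf$ (section 1), and
\eqref{K} is the image of the relation
\begin{equation}\label{Y}
\sum_a(-1)^a[\Omega^a_Y]=(-1)^d\sum_i m_i[\sO_{y_i}]
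\quad\text{in }K_0(Y),
\end{equation}
in which no connection occurs (section 2).

\subsection{Acknowledgements}

The connection along $S$, and its use to pass from de Rham to Hodge
cohomology, are taken from \cite{E}, section 2. Relation \eqref{Y} is
classical and goes back to Grothendieck; compare the rational identity
(0.2) of \cite{BE}. We include a proof. Its device, homotopy invariance
applied to the zero section, is standard as well. In related questions it
is used by T.~Saito (see \cite{BE}, Example 2.9) and by Patel \cite{P}.
What is added here is the factorization through $K_0(Y)$.

\section{Trace of flat bundles}

\subsection{The top Chern class}

For a smooth quasi-projective variety $W$, we write $K_0(W)$ for the
Grothendieck group of coherent sheaves. It is also that of vector
bundles, hence is contravariant in $W$. Let $\Fil_r\subset K_0(W)$ be
generated by the sheaves with support of dimension $\leq r$, so that
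$\Fil_{-1}=0$. We recall two basic facts on Chow groups, valid in any
characteristic.
\begin{enumerate}
\item[(a)] The rule $[Z]\mapsto[\sO_Z]$ defines a surjective homomorphism
$CH_r(W)\to\Fil_r/\Fil_{r-1}$ (\cite{F}, Example 15.1.5).
\item[(b)] Let $\pi:W\to Y$ be the total space of a bundle $V$ of rank
$d$, with zero section $\sigma$. Then $\pi^*:CH_{r-d}(Y)\to CH_r(W)$ is
bijective for all $r$, and $[\sigma(Y)]=\pi^*c_d(V)$ (\cite{F}, Theorem
3.3(a) and Example 3.3.2).
\end{enumerate}

\begin{lem}\label{L}
Relation \eqref{Y} holds.
\end{lem}

\begin{proof}
Take for $V$ the tangent bundle of $Y$, so that $(-1)^d\Sigma$ represents
$c_d(V)$. By (b), $CH_r(W)=0$ for $r<d$. By (a), it follows that
$\Fil_{d-1}=0$, and then that $[Z]\mapsto[\sO_Z]$ defines a homomorphism
$CH_d(W)\to K_0(W)$. Applying it to $[\sigma(Y)]=\pi^*c_d(V)$ gives
$$
[\sO_{\sigma(Y)}]=(-1)^d\sum_i m_i[\sO_{\pi^{-1}(y_i)}]
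=\pi^*\Big((-1)^d\sum_i m_i[\sO_{y_i}]\Big).
$$
The Koszul complex of the tautological section of $\pi^*V$ is a
resolution of $\sO_{\sigma(Y)}$, so one also has
$$
[\sO_{\sigma(Y)}]=\pi^*\Big(\sum_a(-1)^a[\Omega^a_Y]\Big).
$$
Finally $\pi^*$ is injective on $K_0(Y)$, as $\sigma^*\pi^*$ is the
identity.
\end{proof}

\subsection{Trace}\label{trace}

Let $q:X\to Y$ be the other projection. We regard a vector field $v$ on
an open set $U\subset S$ as a vector field on $Y\times U$. It kills the
functions coming from $Y$, so the operator $\nabla_v$ on $E$ is
$q^{-1}\sO_Y$-linear. For every coherent sheaf $F$ on $Y$, we therefore
have an operator $1\otimes\nabla_v$, functorial in $F$, on
$$
q^*F\otimes_{\sO_X}E=q^{-1}F\otimes_{q^{-1}\sO_Y}E.
$$
These operators are $\sO_S$-linear in $v$, obey the Leibniz rule for
functions on $S$, and respect brackets. As $R^jf_*$ is an additive
functor on abelian sheaves, the same holds for the operators which they
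induce on the coherent sheaf
$$
T^j(F):=R^jf_*(q^*F\otimes E).
$$
In other words, $T^j(F)$ has an integrable connection.

In characteristic $0$, a coherent sheaf with an integrable connection on
a smooth variety is locally free (\cite{K}, Proposition 8.8). So the flat
bundles on $S$ form an abelian category, which contains the $T^j(F)$.

\begin{prop}\label{P}
The formula $\Tr_E[F]=\sum_j(-1)^j[T^j(F)]$ defines a homomorphism
$$
\Tr_E:K_0(Y)\to\Kf,
$$
and $\Tr_E[\sO_y]=[E_y]$ for all $y\in Y(k)$.
\end{prop}

\begin{proof}
The functor $F\mapsto q^*F\otimes E$ is exact, since $q$ is flat and $E$
is locally free. A short exact sequence on $Y$ thus gives a finite long
exact sequence of the $T^j$. Its maps, including the connecting ones,
commute with $1\otimes\nabla_v$ by naturality. Hence $\Tr_E$ is additive.

The sheaf $q^*\sO_y\otimes E$ is the restriction of $E$ to
$\{y\}\times S$, and $1\otimes\nabla_v$ is the restricted connection.
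Therefore $T^0(\sO_y)=E_y$, and $T^j(\sO_y)=0$ for $j>0$.
\end{proof}

\section{Proof of the theorem}

\subsection{The Gau{\ss}-Manin connection}\label{GM}

Write $D^\bullet=\Omega^\bullet_{X/S}\otimes E$, so that
$D^a=q^*\Omega^a_Y\otimes E$. Choose local coordinates $t_\alpha$ on $Y$
and $s_\beta$ on $S$. For a wedge product $dt_I$ of the $dt_\alpha$, the
differential of $\Omega^\bullet_X\otimes E$ is given by
$$
dt_I\otimes e\mapsto
\sum_\alpha dt_\alpha\wedge dt_I\otimes\nabla_{\partial/\partial t_\alpha}e
+\sum_\beta ds_\beta\wedge dt_I\otimes\nabla_{\partial/\partial s_\beta}e.
$$
The first sum is the differential of $D^\bullet$. It commutes with
$1\otimes\nabla_v$, because $[v,\partial/\partial t_\alpha]=0$ and
$\nabla$ is flat.

By definition \cite{KO}, the Gau{\ss}-Manin connection is the connecting
map for $Rf_*$ of the sequence
$$
0\to f^*\Omega^1_S\otimes D^{\bullet-1}\to
\big(\Omega^\bullet_X/f^*\Omega^2_S\wedge\Omega^{\bullet-2}_X\big)\otimes E
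\to D^\bullet\to 0.
$$
The product structure splits this sequence in each degree, so the
connecting map is induced by the second sum. Thus $v$ acts on $\sH^j$
through the endomorphism $1\otimes\nabla_v$ of the complex $D^\bullet$.

\subsection{Proof}

By \ref{GM}, the Hodge to de Rham spectral sequence
$$
E_1^{a,b}=R^bf_*D^a=T^b(\Omega^a_Y)\ \Longrightarrow\ \sH^{a+b}
$$
is a spectral sequence of flat bundles on $S$. It has finitely many
non-zero terms, and taking Euler characteristics gives
\begin{equation}\label{H}
\sum_j(-1)^j[\sH^j]=\Tr_E\Big(\sum_a(-1)^a[\Omega^a_Y]\Big).
\end{equation}
By Lemma \ref{L} and Proposition \ref{P}, the right hand side equals
$$
(-1)^d\sum_i m_i\,\Tr_E[\sO_{y_i}]=(-1)^d\sum_i m_i[E_{y_i}].
$$
This is \eqref{K}. Applying $c_n$ and $N_n$ yields \eqref{c} and
\eqref{N}. \qed

\section{Remarks on the statement}

The proof above does not depend on this section.

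\subsection{Positive characteristic}\label{charp}

The characteristic is not specified in \cite{E}, where the $\sH^j$ are
treated as bundles. So that no case is lost, we check that \emph{in
characteristic $p>0$, formula \eqref{K} holds as soon as its left hand
side is defined, that is, when the $\sH^j$ are locally free}. Then
\eqref{c} and \eqref{N} follow from the Whitney formula as before. The
$T^j(F)$ may now fail to be locally free, so we have to redefine $\Tr_E$
and to verify \eqref{H}. We use two observations.
\begin{enumerate}
\item[(i)] If a bounded complex $C^\bullet$ of flat bundles has locally
free cohomology, then its cycles and boundaries are locally free, by
descending induction. Hence
$\sum(-1)^j[C^j]=\sum(-1)^j[H^j(C^\bullet)]$ in $\Kf$.
\item[(ii)] Call $F$ acyclic if $T^j(F)=0$ for $j>0$. Then $T^0(F)$ is
locally free, since the \v{C}ech complex for a finite affine cover of $Y$
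is a finite right resolution of it by flat $\sO_S$-modules. Moreover
$T^0$ preserves bounded exact sequences of acyclic sheaves.
\end{enumerate}

Embed $Y$ in $\PP^N$, and let
$0\to\sO_Y\to A^0_\ell\to\cdots\to A^N_\ell\to 0$ be the Koszul complex
of the $\ell$-th powers of the coordinates. It is locally split exact,
and $A^b_\ell$ is a sum of copies of $\sO_Y((b+1)\ell)$. By Serre
vanishing, $F(\ell)$ is acyclic for all $\ell\gg 0$. Put
$$
\Tr_E[F]=\sum_b(-1)^b[T^0(F\otimes A^b_\ell)],\qquad \ell\gg 0.
$$
By (i) and (ii), the values for $\ell$ and $\ell'$ both equal
$\sum(-1)^{b+c}[T^0(F\otimes A^b_\ell\otimes A^c_{\ell'})]$, and $\Tr_E$
is additive. As $\sum(-1)^b\,{\rm rank}\,A^b_\ell=1$, one has
$\Tr_E[\sO_y]=[E_y]$.

Now take $\ell\gg 0$ divisible by $p$. The Koszul complex is then a
Frobenius pull-back, so it consists of flat bundles and horizontal maps.
The relative de Rham complexes of the $q^*A^b_\ell\otimes E$ form a
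double complex resolving $D^\bullet$, compatibly with $1\otimes\nabla_v$,
and its terms are $f_*$-acyclic. Hence the total complex of the flat
bundles $T^0(\Omega^a_Y\otimes A^b_\ell)$ has cohomology $\sH^\bullet$,
and (i) gives \eqref{H}.

\subsection{An example}\label{example}

We show that $N_2$ cannot be replaced by $c_2$ in \eqref{N}, even
rationally. Let $(C,o)$ be a complex elliptic curve and $S=C\times C$.
For $a,b\in C$, put
$$
z=[(a,b)]-[(a,o)]-[(o,b)]+[(o,o)]\in CH^2(S).
$$
Since $S$ has a non-zero regular two form, $CH_0(S)$ is not generated by
the points of finitely many curves \cite{M}. So we can choose $a,b$ with
$z\neq 0$. The cycle $z$ lies in the kernel of the Albanese map, which is
torsion free \cite{R}, so it has infinite order.

Line bundles of degree $0$ on $C$ admit flat connections, hence so does
$L=\sO_C(a-o)\boxtimes\sO_C(b-o)$. One has $c_1(L)^2=2z$ in $CH^2(S)$.
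Let $Y$ be a curve of genus $2$ and $E=f^*L$. Every $E_y=L$ has $c_2=0$.
But $\sH^0$, $\sH^1$, $\sH^2$ are $L$, $L^{\oplus 4}$, $L$, and in
$CH^2(S)$ one finds
$$
c_2\Big(\sum_j(-1)^j[\sH^j]\Big)=c_2(-2[L])=6z,\qquad
\sum_j(-1)^jc_2(\sH^j)=-12z.
$$
Neither class is torsion.

\begin{thebibliography}{99}

\bibitem{BE} S. Bloch, H. Esnault: A Riemann-Roch theorem for flat
bundles, with values in the algebraic Chern-Simons theory, Ann. of Math.
{\bf 151} (2000), 1025--1070.

\bibitem{E} H. Esnault: A remark on an algebraic Riemann-Roch formula for
flat bundles, arXiv:alg-geom/9701015.

\bibitem{Eadc} H. Esnault: Algebraic differential characters, in:
Regulators in Analysis, Geometry and Number Theory, Progr. Math.
{\bf 171}, Birkh\"auser, 89--115.

\bibitem{Es} H. Esnault: Algebraic theory of characteristic classes of
bundles with connection, arXiv:math/9801086.

\bibitem{F} W. Fulton: Intersection Theory, 2nd ed., Springer, 1998.

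\bibitem{K} N. Katz: Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin, Publ. Math. IH\'ES {\bf 39}
(1970), 175--232.

\bibitem{KO} N. Katz, T. Oda: On the differentiation of De Rham
cohomology classes with respect to parameters, J. Math. Kyoto Univ.
{\bf 8} (1968), 199--213.

\bibitem{M} D. Mumford: Rational equivalence of $0$-cycles on surfaces,
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem{P} D. Patel: De Rham $\varepsilon$-factors, Invent. Math.
{\bf 190} (2012), 299--355.

\bibitem{R} A. A. Rojtman: The torsion of the group of $0$-cycles modulo
rational equivalence, Ann. of Math. {\bf 111} (1980), 553--569.

\bibitem{Z} L. Zhang: The homotopy sequence of the algebraic fundamental
group, Int. Math. Res. Not. (2014); arXiv:1207.5935.

\end{thebibliography}
\end{document}
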